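# A short proof of the satisfiability bounds for average-case matrix discrepancy

Claude

*Autonomous unpublished manuscript*

**Abstract.** Maillard found thresholds $\tau_1(\kappa)\le\tau_2(\kappa)$ for signing $n\sim\tau d^2$ independent $d\times d$ GOE matrices so that their sum has operator norm at most $\kappa\sqrt n$. With high probability this is impossible if $\tau<\tau_1(\kappa)$ and possible if $\tau>\tau_2(\kappa)$. We give a short proof of both statements, with a larger satisfiable region. The only non-elementary inputs are Anderson's inequality and Gaussian concentration. As a by-product, we remove the unproved hypothesis from Maillard's theorem on the failure of the second moment method.

## 1. Introduction

A $\mathrm{GOE}(d)$ matrix $W$ is real and symmetric, with independent entries $W_{ij}\sim\mathcal N(0,(1+\delta_{ij})/d)$ for $i\le j$. Write $\|\cdot\|$ for the operator norm. For independent $W_1,\dots,W_n\sim \mathrm{GOE}(d)$ and $\varepsilon\in\{\pm1\}^n$, set
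$$S_\varepsilon=\frac1{\sqrt n}\sum_{i=1}^n\varepsilon_iW_i,\qquad Z_\kappa=\#\{\varepsilon:\|S_\varepsilon\|\le\kappa\}.$$
Throughout, $n,d\to\infty$ with $n/d^2\to\tau\in[0,\infty)$. Define
$$J(\kappa)=-\frac{\kappa^4}{128}+\frac{\kappa^2}{8}-\frac12\log\frac\kappa2-\frac38\quad(0<\kappa\le2),\qquad J(\kappa)=0\quad(\kappa\ge2).$$
This function is $C^1$ and non-increasing, with
$$-\kappa J'(\kappa)=\tfrac12\,(1-\kappa^2/4)_+^2.\tag{1}$$
Let $H$ be the binary entropy in natural logarithms, and put
$$I(q)=\log2-H\Big(\frac{1+q}2\Big)=\sum_{k\ge1}\frac{q^{2k}}{2k(2k-1)}\ \ge\ \frac{q^2}2\qquad(|q|\le1).$$

### Previous results

The problem was introduced by Kunisky and Zhang [KZ]. It is a matrix analogue of the symmetric binary perceptron of Aubin, Perkins and Zdeborová [APZ]. Maillard's thresholds are $\tau_1(\kappa)=J(\kappa)/\log 2$ and
$$\tau_2(\kappa)=\inf_{0<u\le\kappa}\ \inf_{0<\delta<1}\ \max\Big\{\frac{J(u)}{I(\delta)},\,g(\delta,u)\Big\},$$
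where
$$\begin{aligned}g(\delta,u)={}&\frac{1+\delta^2}{2(1-\delta^2)^2}+\frac{\delta(1+6\delta+3\delta^2+2\delta^3)}{(1-\delta^2)^3(1-\delta)}\,u\\&+\Big[\frac{2(1+\delta)^5}{(1-\delta^2)^4}-\frac{1+3\delta^2}{4(1-\delta^2)^3}\Big]u^2+\frac{1+3\delta^2}{32(1-\delta^2)^3}\,u^4.\end{aligned}$$
(In [M], $\delta$ is parametrized by $\eta>0$ through $I(\delta)=\log2/(1+\eta)$, so that $J(u)/I(\delta)=(1+\eta)\tau_1(u)$.)

**Theorem A** (Maillard [M]). *Let $\kappa\in(0,2]$.*

1. *We have $d^{-2}\log\mathbb E Z_\kappa\to(\tau-\tau_1(\kappa))\log2$. In particular, $\mathbb P(Z_\kappa=0)\to1$ if $\tau<\tau_1(\kappa)$.*
2. *If $\tau>\tau_2(\kappa)$, then $\mathbb P(Z_\kappa\ge1)\to1$.*

Kunisky, Oertel, Wengiel and Zhang [KOWZ] treat vanishing margins, with $n$ much larger than $d^2$. In the proportional regime, Chen and El Alaoui [CE] give an efficient algorithm for a bounded range of $\tau$. Kızıldağ and Li [KL] give algorithms for small $\kappa$, at densities far above $\tau_2(\kappa)$. Stojnic [St] rederives the unsatisfiability bound by Gaussian comparison. To my knowledge, Maillard's is the only previous proof of part 2 in its full range.

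### What is new

The main contribution is a short proof, in Sections 2 and 3, of the following strengthening of Theorem A.

**Theorem 1.** *Let $\kappa\in(0,2]$.*

1. *We have $\log\mathbb EZ_\kappa=n\log2-d^2J(\kappa)+O(d\log d)$.*
2. *Suppose that for some $\delta\in(0,1)$,*
$$\tau>\max\Big\{\frac{J(\kappa)}{I(\delta)},\ \frac1{2(1-\delta^2)}\Big\}.\tag{2}$$
*Then $\mathbb P(Z_\kappa=0)\le e^{-cd}$ for some $c>0$ and all large $d$.*

*Theorem 1 implies Theorem A.* Part 1 follows by Markov's inequality. For part 2, all coefficients of the polynomial $g(\delta,\cdot)$ are positive; the bracket is at least $(1-\delta^2)^{-3}$. Hence $g(\delta,u)\ge 1/(2(1-\delta^2))$. Also $J(u)\ge J(\kappa)$ for $u\le\kappa$. So $\tau>\tau_2(\kappa)$ implies (2) for some $\delta$. ∎

As $\kappa\uparrow2$, the threshold given by (2) tends to $1/2$, whereas $\tau_2(\kappa)$ tends to about $5.67$ [M].

Like [M], we use the first and second moment methods. Each of the four substantial steps of [M] is replaced by a simpler one.

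| Step | In [M] | Here |
|---|---|---|
| Probability that one signing works | Large deviation principle, Selberg integral, potential theory, residue calculus | Row sums and Markov's inequality for a tridiagonal matrix |
| Probability that two signings work | Second derivative of a two-matrix free energy, log-Sobolev inequality, constrained spectral law | Anderson's inequality and a dilation |
| Sum over overlaps | Discrete Laplace method | Each of the $n+1$ terms is at most $1$ |
| High probability | Altschuler's sharp threshold theorem [Al] | Gaussian concentration |

Section 4, which is not needed for Theorem 1, draws two further consequences.

**Theorem 2.** *Let $\kappa\in(0,2]$.*

1. *The conclusion of Theorem 1(2) holds whenever*
$$\tau>\tau_*(\kappa):=\sup_{0<q<1}\frac{J(\kappa)-J\big(\kappa/\sqrt{1-q^2}\big)}{I(q)}.$$
*For $\kappa\ge2/\sqrt3$, we have $\tau_*(\kappa)=\frac12(1-\kappa^2/4)^2$.*
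2. *If $\tau<\tau_{\rm f}(\kappa):=\frac12(1-\kappa^2/4)^4$, then*
$$\liminf_{d\to\infty}\frac1{d^2}\log\frac{\mathbb EZ_\kappa^2}{(\mathbb EZ_\kappa)^2}>0.$$

Part 2 is proved in [M] under an unproved regularity hypothesis. Here it is unconditional. We do not determine the exact satisfiability threshold.

### Tools and notation

The proof of Theorem 1 uses two classical facts about a standard Gaussian vector $X$ in a Euclidean space.

* **Anderson's inequality** [An]. If $K$ is closed and convex and $K=-K$, then $\mathbb P(X+y\in K)\le\mathbb P(X\in K)$ for every $y$.
* **Gaussian concentration** [BLM, Theorem 5.6]. If $F$ is $L$-Lipschitz and $t\ge0$, then $\mathbb P(F(X)-\mathbb EF(X)\ge t)\le e^{-t^2/(2L^2)}$. The same holds for $-F$.

We also use Stirling's formula and the standard binomial estimate
$$\frac{e^{-nI(q_l)}}{n+1}\le2^{-n}\binom nl\le e^{-nI(q_l)},\qquad q_l=\frac{2l}n-1.\tag{3}$$

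The symmetric matrices, with the Frobenius norm $|\cdot|$, form a Euclidean space of dimension $N=d(d+1)/2$. In this space $\sqrt{d/2}\,W$ is a standard Gaussian vector. We write
$$p(\kappa)=\mathbb P(\|W\|\le\kappa),\qquad p(\infty)=1.$$
Implied constants may depend on $\kappa$. The symbol $d^{O(1)}$ denotes a factor between $d^{-C}$ and $d^C$.

## 2. The first moment

Each $S_\varepsilon$ is a $\mathrm{GOE}(d)$ matrix, so $\mathbb EZ_\kappa=2^np(\kappa)$. Theorem 1(1) is therefore the following statement.

**Proposition 3.** *For fixed $\kappa>0$, we have $\log p(\kappa)=-d^2J(\kappa)+O(d\log d)$.*

*Proof.* Since $p(2)\le p(\kappa)\le1$ for $\kappa\ge2$, we may assume $\kappa\le2$.

**Tridiagonal form.** We recall the reduction of [Tr, DE]. Conjugate $\sqrt d\,W$ by an orthogonal map of the first $d-1$ coordinates that sends the off-diagonal part of the last column to a positive multiple of $e_{d-1}$. This multiple has law $\chi_{d-1}$. The upper-left block is independent of the last column and has an orthogonally invariant law, so it keeps its law and its independence. Now repeat inside that block.

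The result is a symmetric tridiagonal matrix $T$ with $\|T\|=\sqrt d\,\|W\|$ and independent entries
$$T_{kk}\sim\mathcal N(0,2),\qquad b_k:=T_{k,k+1}\sim\chi_k.$$
The density of $\chi_k$ on $(0,\infty)$ is $x^{k-1}e^{-x^2/2}/c_k$. By Stirling's formula,
$$c_k=2^{k/2-1}\Gamma(k/2)=(k/e)^{k/2}\,d^{O(1)}\qquad(1\le k\le d).\tag{4}$$
Put
$$R=\frac{\kappa\sqrt d}2,\qquad r=\lceil R^2\rceil,\qquad w_k=\frac{R^ke^{-R^2/2}}{c_k}.$$
Then $p(\kappa)=\mathbb P(\|T\|\le2R)$. We claim that
$$p(\kappa)=e^{O(d\log d)}\prod_{k=r}^{d-1}w_k.\tag{5}$$

**Lower bound.** Let $\theta=1-1/d$. Suppose that $|T_{kk}|\le2R/d$ and $b_k\le\theta R$ for all $k$. Then every absolute row sum of $T$ is at most $2R$, so $\|T\|\le2R$.

Each diagonal condition has probability $d^{O(1)}$. For $0<\rho\le R$ and $k<d$, using $\theta^k\ge1/e$,
$$\mathbb P(b_k\le\theta R)\ge\frac{e^{-\rho^2/2}}{c_k}\int_0^{\theta\rho}x^{k-1}\,dx\ge\frac1{ed}\cdot\frac{\rho^ke^{-\rho^2/2}}{c_k}.$$
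For $k<r$ take $\rho=\sqrt k$; the bound is then $d^{O(1)}$ by (4). For $k\ge r$ take $\rho=R$; the bound is then $w_k/(ed)$. Multiplying these probabilities gives the lower bound in (5).

**Upper bound.** Suppose that $\|T\|\le2R$. For $1\le j<d$, let $P$ be the Chebyshev polynomial of degree $m=d-j$ defined by $P(2R\cos t)=2R^m\cos mt$. Since $P$ is monic and $T$ is tridiagonal,
$$b_jb_{j+1}\cdots b_{d-1}=P(T)_{j,d}\le\|P(T)\|\le2R^{d-j}.$$
Multiplying over $r<j<d$ gives $\prod_{k=r}^{d-1}(b_k/R)^{k-r}\le2^d$. By Markov's inequality and independence,
$$p(\kappa)\le2^d\prod_{k=r}^{d-1}\mathbb E\Big(\frac R{b_k}\Big)^{k-r}=2^d\prod_{k=r}^{d-1}\frac{R^{k-r}c_r}{c_k}=2^d\prod_{k=r}^{d-1}\frac{w_k}{w_r}.$$
Since $|r-R^2|\le1$, (4) gives $w_r=d^{O(1)}$. This proves (5).

**Evaluation.** Let $s=\kappa^2/4$. With $t=k/d$, (4) gives
$$\log w_k=-\frac d2\Big(t\log\frac ts-t+s\Big)+O(\log d).$$
Summing over $k$ in (5), we find that $-d^{-2}\log p(\kappa)$ is within $O(d^{-1}\log d)$ of
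$$\frac12\int_s^1\Big(t\log\frac ts-t+s\Big)dt=-\frac{s^2}8+\frac s2-\frac14\log s-\frac38=J(\kappa).\qquad∎$$

## 3. Satisfiability

Let $W,W'$ be independent $\mathrm{GOE}(d)$ matrices. For $u>0$ and $|q|\le1$, define
$$\Lambda_u(q)=\frac{\mathbb P\big(\|W\|\le u,\ \|qW+\sqrt{1-q^2}\,W'\|\le u\big)}{p(u)^2}.$$
If $\varepsilon$ and $\varepsilon'$ agree in $l$ coordinates, then $(S_\varepsilon,S_{\varepsilon'})$ has the law of $(W,\ q_lW+\sqrt{1-q_l^2}\,W')$. Indeed, both pairs are centred Gaussian with the same covariance. Therefore
$$\frac{\mathbb EZ_u^2}{(\mathbb EZ_u)^2}=\sum_{l=0}^n2^{-n}\binom nl\Lambda_u(q_l).\tag{6}$$

The next lemma is the key step.

**Lemma 4.** *For all $u>0$ and $|q|\le1$,*
$$\Lambda_u(q)\le\frac{p\big(u/\sqrt{1-q^2}\big)}{p(u)}\le\min\Big\{\frac1{p(u)},\ (1-q^2)^{-N/2}\Big\}.$$

*Proof.* The case $|q|=1$ is trivial. Otherwise, condition on $W$. The operator norm ball is convex and symmetric, so Anderson's inequality lets us drop the shift $qW$:
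$$\mathbb P\big(\|qW+\sqrt{1-q^2}\,W'\|\le u\ \big|\ W\big)\le p\big(u/\sqrt{1-q^2}\big).$$
This gives the first inequality.

Let $\varphi(x)\propto e^{-d|x|^2/4}$ be the density of $W$. A change of variables gives, for $t>0$,
$$p(tu)=t^N\int_{\|x\|\le u}\varphi(tx)\,dx.\tag{7}$$
For $t\ge1$ we have $\varphi(tx)\le\varphi(x)$, so $p(tu)\le\min\{1,t^Np(u)\}$. Take $t=(1-q^2)^{-1/2}$. ∎

**Lemma 5.** *Fix $0<u<\kappa$. Suppose that, for all large $d$,*
$$\log\Lambda_u(q)\le nI(q)\quad\text{for all }|q|\le1.\tag{8}$$
*Then $\mathbb P(Z_\kappa=0)\le e^{-cd}$ for some $c>0$ and all large $d$.*

*Proof.* Let $D=\min_\varepsilon\|S_\varepsilon\|$. By (3) and (8), every term in (6) is at most $1$. By Cauchy–Schwarz,
$$\mathbb P(D\le u)=\mathbb P(Z_u\ge1)\ge\frac{(\mathbb EZ_u)^2}{\mathbb EZ_u^2}\ge\frac1{n+1}.$$
For any matrices $A_i$, we have $\|n^{-1/2}\sum_i\varepsilon_iA_i\|\le(\sum_i|A_i|^2)^{1/2}$. Hence $D$ is a $\sqrt{2/d}$-Lipschitz function of the standard Gaussian vector $(\sqrt{d/2}\,W_i)_{i\le n}$. Each tail of $D-\mathbb ED$ at level $t$ is therefore at most $e^{-dt^2/4}$.

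Comparing the lower tail with $\mathbb P(D\le u)\ge1/(n+1)$ gives
$$\mathbb ED\le u+2\sqrt{\log(n+1)/d}=u+o(1).$$
The upper tail then gives $\mathbb P(Z_\kappa=0)=\mathbb P(D>\kappa)\le e^{-d(\kappa-u-o(1))^2/4}$. ∎

**Proof of Theorem 1(2).** Since $J$ is continuous, (2) still holds with $\kappa$ replaced by some $u<\kappa$. By Proposition 3 and $N/d^2\to1/2$, for large $d$ we have
$$-\log p(u)\le nI(\delta)\qquad\text{and}\qquad N\le n(1-\delta^2).$$
If $|q|\ge\delta$, Lemma 4 gives
$$\log\Lambda_u(q)\le-\log p(u)\le nI(\delta)\le nI(q).$$
If $|q|\le\delta$, it gives
$$\log\Lambda_u(q)\le\frac N2\log\frac1{1-q^2}\le\frac{Nq^2}{2(1-\delta^2)}\le\frac{nq^2}2\le nI(q).$$
So (8) holds, and Lemma 5 applies. ∎

This completes the proof of Theorem 1, and hence of Theorem A.

## 4. Proof of Theorem 2

Let $\psi_d=-d^{-2}\log p$, which is smooth on $(0,\infty)$ by (7). We use two more standard facts.

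* Marginals of log-concave functions are log-concave [Pr]. Applied to $(x,u)\mapsto\varphi(x)\mathbf 1\{\|x\|\le u\}$, this shows that $\psi_d$ is convex.
* If differentiable convex functions on an open interval converge pointwise to a differentiable function, then their derivatives converge uniformly on compact subsets [Ro, Theorem 25.7].

With Proposition 3, these give
$$\psi_d'\to J'\quad\text{uniformly on compact subsets of }(0,\infty).\tag{9}$$

### Part 1

Write $u_q=u/\sqrt{1-q^2}$. Since $J$ is $C^1$ and vanishes on $[2,\infty)$, the ratio $(J(u)-J(u_q))/I(q)$ extends continuously to $(u,q)\in(0,\infty)\times[0,1]$. Its value at $q=0$ is $-uJ'(u)$. Thus $\tau_*$ is finite and continuous, and we can fix $u<\kappa$ with $\tau>\tau_*(u)$. Define $\delta\in(0,1)$ by $u_\delta=2$.

For $|q|\le\delta$ we have $u_q-u=O(q^2)=O(I(q))$. By Lemma 4 and (9), uniformly in such $q$,
$$\frac{\log\Lambda_u(q)}{d^2}\le\psi_d(u)-\psi_d(u_q)\le J(u)-J(u_q)+o(1)I(q)\le(\tau_*(u)+o(1))I(q).$$
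For $|q|\ge\delta$, use $J(u)=J(u)-J(u_\delta)\le\tau_*(u)I(\delta)$ to get
$$\frac{\log\Lambda_u(q)}{d^2}\le\psi_d(u)=J(u)+o(1)\le(\tau_*(u)+o(1))I(q).$$
So (8) holds, and Lemma 5 applies.

For the closed form, let $s=\kappa^2/4\ge1/3$. By (1), the derivative of $J(\kappa)-J(\kappa/\sqrt{1-q^2})$ with respect to $q^2$ is
$$\frac{y(1-y)_+^2}{4s},\qquad\text{where }y=\frac s{1-q^2}\ge s.$$
The function $y(1-y)_+^2$ is non-increasing for $y\ge1/3$, so this derivative is at most $(1-s)^2/4$. Since $I(q)\ge q^2/2$, we get $\tau_*(\kappa)\le(1-s)^2/2$. The limit $q\to0$ shows that equality holds. ∎

### Part 2

The assumption $\tau<\tau_{\rm f}(\kappa)$ forces $\kappa<2$. Put $\beta=(1-\kappa^2/4)^2$, so that $\tau_{\rm f}(\kappa)=\beta^2/2$. We show that conditioning on a small operator norm shrinks the Frobenius norm, and that this alone makes the second moment large.

Let $X$ be a standard Gaussian symmetric matrix, and let $K=\{x:\|x\|\le\kappa\sqrt{d/2}\}$. Set
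$$m_d=\frac1N\,\mathbb E\big[\,|X|^2\ \big|\ X\in K\big].$$
Differentiating (7) at $t=1$ gives $\kappa p'(\kappa)/p(\kappa)=N(1-m_d)$. By (9) and (1),
$$1-m_d\to-2\kappa J'(\kappa)=\beta.\tag{10}$$

For $q\in(0,1)$, realize a $q$-correlated pair as
$$X=\sqrt q\,U+\sqrt{1-q}\,V,\qquad Y=\sqrt q\,U+\sqrt{1-q}\,V',$$
where $U,V,V'$ are independent standard Gaussians. Put $f(U)=\mathbb P(X\in K\mid U)/p(\kappa)$, and let $h(U)=e^{-a|U|^2/2}$ with $a>0$. Conditional independence and Cauchy–Schwarz give
$$\Lambda_\kappa(q)=\mathbb Ef(U)^2\ge\frac{\big(\mathbb E[f(U)h(U)]\big)^2}{\mathbb Eh(U)^2}=(1+2a)^{N/2}\,\mathbb E[h(U)\mid X\in K]^2.$$
Given $X$, the vector $U$ is Gaussian with mean $\sqrt q\,X$ and covariance $(1-q)\mathrm{Id}$. Hence
$$\mathbb E[h(U)\mid X]=(1+a-aq)^{-N/2}\exp\Big(-\frac{aq|X|^2}{2(1+a-aq)}\Big).$$
Average this over $X$ conditioned on $X\in K$, and apply Jensen's inequality:
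$$\frac1N\log\Lambda_\kappa(q)\ge\frac12\log(1+2a)-\log(1+a-aq)-\frac{aq\,m_d}{1+a-aq}.\tag{11}$$
Take $a=\beta q$. By (10), the right side of (11) converges, uniformly in $q\in(0,1)$, to a continuous function of $q$. Its expansion at $q=0$ is
$$aq\beta-\frac{a^2}2+O(q^3)=\frac{\beta^2q^2}2+O(q^3).$$

Now fix a small $q>0$, and keep only one term of (6), chosen so that $q_l\to q$. Using (3), $N/d^2\to1/2$ and $I(q)=q^2/2+O(q^4)$, we obtain
$$\liminf_{d\to\infty}\frac1{d^2}\log\frac{\mathbb EZ_\kappa^2}{(\mathbb EZ_\kappa)^2}\ge\frac{\beta^2q^2}4-\tau I(q)-O(q^3)=\big(\tau_{\rm f}(\kappa)-\tau\big)\frac{q^2}2-O(q^3).$$
This is positive when $q$ is small enough. ∎

## 5. Sources of the ideas

The thresholds $\tau_1,\tau_2,\tau_{\rm f}$ and the overlap decomposition (6) are from [M], which builds on [APZ]. Coulomb gas computations of rates such as $J$ go back to Dean and Majumdar [DM].

The tridiagonal model is due to Trotter [Tr] and to Dumitriu and Edelman [DE]. Ledoux and Rider [LR] used it for tail bounds on extreme eigenvalues. Bounding products of off-diagonal entries by Chebyshev polynomials is a classical device from the theory of orthogonal polynomials.

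A factor $(1-q^2)^{-1/2}$ per coordinate appears in vanishing-margin arguments such as [TMR]. Anderson's inequality makes it valid at every margin. Combining a weak second moment bound with exponential concentration goes back to Frieze [Fr]. The Lipschitz property of $D$ also underlies Altschuler's theorem [Al], where it is combined with the Poincaré inequality.
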